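\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LDS}{LDS}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\St}{St}
\def\eps{\varepsilon}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}

\title{Long monotone subsequences in random permutations of bounded width and short ones in random staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longest monotone subsequence of a uniform random permutation taken from a permutation class.

First, we prove a universal lower bound. In every finitely based class of bounded tree-width, almost every permutation of size $n$ has a monotone subsequence of length $n^{\theta_*-o(1)}$, where $\theta_*=0.8152\dots$ is an explicit constant independent of the class. The constant is optimal, and separable permutations attain it. The bound comes from a theorem on cliques and independent sets in the graphs built by any regular family of clique-width expressions.

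Second, we show that no exponent above $1/2$ is valid for all classes. We construct a proper class in which almost every permutation has longest increasing and longest decreasing subsequences of length $n^{1/2+o(1)}$. Its typical members are thus extremal for the Erd\H{o}s--Szekeres theorem, up to logarithmic factors.
\end{abstract}

\section{Introduction}

Our two main results concern permutation classes and point in opposite directions. We present them in turn, and then state the result on graphs which underlies the first one.

\subsection{Monotone subsequences in classes of bounded width}

A set of vertices of a graph $G$ is \emph{homogeneous} if it is a clique or an independent set, and $\hom(G)$ denotes the largest size of such a set. The probabilistic version of the Erd\H{o}s--Hajnal problem asks how large $\hom(G)$ is for a typical member of a hereditary class. Loebl, Reed, Scott, Thomason and Thomass\'e \cite{LRSTT} proved that it is polynomial in almost all $H$-free graphs, with an exponent depending on $H$. It is even linear for most $H$ \cite{KMRS}, though not for all \cite{NY}. Bassino, Bouvel, Drmota, F\'eray, Gerin, Maazoun and Pierrot \cite{Source} showed that it is $o(n)$ in random cographs, and proved the analogous statement for random separable permutations.

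We consider this problem for permutations. A \emph{class} is a set $\mathcal C$ of permutations closed under taking patterns, and $\mathcal C_n$ is the set of its members of size $n$. The class is \emph{proper} if it omits some permutation, and \emph{finitely based} if it is defined by finitely many forbidden patterns. We write $\LIS$ and $\LDS$ for the lengths of the longest increasing and decreasing subsequences, and put
\[\mon(\pi)=\max(\LIS(\pi),\LDS(\pi)).\]
This is the value of $\hom$ on the inversion graph of $\pi$. By the Erd\H{o}s--Szekeres theorem, $\LIS(\pi)\LDS(\pi)\ge n$ for every $\pi$ of size $n$. The bound $\mon(\pi)\ge\sqrt n$ is attained by separable permutations. The question is whether a \emph{typical} member of a proper class does polynomially better, and by how much.

Earlier results treat particular models. Madras and Y{\i}ld{\i}r{\i}m \cite{MY} found monotone subsequences of linear length in a number of classes. For permutations sampled from the Brownian separable permuton, Borga, Da Silva and Gwynne \cite{BDG} obtained power-law bounds. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS} then found the exact exponent and a scaling limit. In the symmetric case their exponent is
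\begin{equation}\label{eq:theta}
\theta_*=\frac1{2\gamma_*}\approx0.815226,\qquad\text{where }\gamma_*\in(\tfrac12,1)\text{ solves }\ \frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)}=-1.
\end{equation}
They conjecture that it also governs uniform separable permutations; see also the survey \cite{BFW}.

We show that $\theta_*$ is a lower bound for a large family of classes, with no assumption on their limit shape. View a permutation as a set of points in the plane. Join these points by a first path in left-to-right order and by a second path in bottom-to-top order. For a set $S$ of points, let $\partial S$ be the number of edges of the two paths with exactly one end in $S$.

\begin{definition}
A permutation has \emph{width} at most $k$ if its points are the leaves of a rooted binary tree in which the set $S$ of leaves below any node satisfies $\partial S\le k$.
\end{definition}

Having bounded width in this sense is equivalent to having bounded grid-width, or bounded tree-width, in the usual sense \cite{AR,JOP}. For instance, every class with finitely many simple permutations has bounded width, and is finitely based \cite{AA}.

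\begin{theorem}\label{thm:floor}
Let $\mathcal C$ be an infinite finitely based class of bounded width, and let $\bm\sigma_n$ be uniform in $\mathcal C_n$. For every $\eps>0$ there is $\eta>0$ such that, for all large $n$,
\[\pr\big(\mon(\bm\sigma_n)<n^{\theta_*-\eps}\big)\le e^{-n^\eta}.\]
\end{theorem}

The exponent depends neither on the width nor on the forbidden patterns. It cannot be improved, because of the following result.

\begin{theorem}\label{thm:sep}
If $\bm\sigma_n$ is a uniform separable permutation of size $n$, then $\log\mon(\bm\sigma_n)/\log n$ converges to $\theta_*$ in probability.
\end{theorem}

The separable permutations studied in \cite{Source} are therefore extremal among all finitely based classes of bounded width.

\subsection{Monotone subsequences in random staircases}

In view of Theorem~\ref{thm:floor} and of \cite{LRSTT}, one could expect each proper class to have a typical exponent larger than $1/2$. This is false.

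\begin{definition}\label{def:stair}
A \emph{gridding} of a permutation is a partition of its points into possibly empty \emph{cells} $C_1,\dots,C_m$ such that, for $i<j$, the cell $C_i$ lies to the left of and below $C_j$, with two exceptions:
\begin{itemize}
\item for odd $i$, the values of $C_i$ and $C_{i+1}$ may interleave;
\item for even $i$, the positions of $C_i$ and $C_{i+1}$ may interleave.
\end{itemize}
The \emph{staircase} $\St(\mathcal D)$ of a class $\mathcal D$ is the class of permutations having a gridding \emph{over $\mathcal D$}, meaning that the pattern of each cell lies in $\mathcal D$.
\end{definition}

Staircases are a standard construction, and their growth rates are studied in \cite{APV}. We apply the construction twice.

\begin{theorem}\label{thm:stair}
Let $\mathcal D$ be the class of permutations with $\LIS\le10$. The class $\mathcal S=\St(\St(\mathcal D))$ is proper. If $\bm\sigma_n$ is uniform in $\mathcal S_n$, then with probability tending to $1$,
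\[\LIS(\bm\sigma_n)\le C\sqrt n\log n\qquad\text{and}\qquad\LDS(\bm\sigma_n)\le4\sqrt n(\log n)^{3/2},\]
where $C$ is a constant. Consequently both lengths are $n^{1/2+o(1)}$.
\end{theorem}

\begin{remark}
We do not claim that $\mathcal S$ is finitely based. We leave open whether a finitely based class, or a class defined by a single pattern, can have a typical exponent below $\theta_*$.
\end{remark}

\subsection{Proof methods and universality}\label{ssec:methods}

Theorem~\ref{thm:floor} follows from a statement about graphs built by clique-width operations \cite{CE}. Fix a finite set $\mathcal K$ of colors and finite sets of leaf labels and node labels. Each leaf label specifies a color. Each node label specifies two maps $f_1,f_2:\mathcal K\to\mathcal K$ and a relation $X\subseteq\mathcal K^2$.

A \emph{term} $T$ is a plane binary tree carrying such labels, and its size $|T|$ is its number of leaves. It defines a colored graph $G(T)$ on its leaves. A single leaf gives one vertex of the specified color. At a node, we take the disjoint union of the graphs of the two children, join color $i$ in the first to color $j$ in the second for all $(i,j)\in X$, and recolor the two graphs by $f_1$ and $f_2$.

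A family $\mathcal L$ of terms is \emph{regular} if it is recognized by a finite automaton. This means that each term has a \emph{state}, taken from a finite set and determined by its root label and the states of its children, and that membership in $\mathcal L$ depends only on the state.

\begin{theorem}\label{thm:terms}
Let $\mathcal L$ be an infinite regular family of terms, and let $\rho$ be the radius of convergence of $\sum_{T\in\mathcal L}z^{|T|}$. For every $a\in(0,\theta_*)$ there is $C$ such that, for all large $t$ and all $n$,
\[\#\{T\in\mathcal L:\ |T|=n,\ \hom(G(T))<t\}\le t^C\rho^{-n}\exp\big(-\tfrac12nt^{-1/a}\big).\]
\end{theorem}

No universal exponent holds in the worst case. Iterated substitution of a Ramsey graph into itself uses a bounded number of colors and gives arbitrarily small exponents. Note also that Theorem~\ref{thm:terms} counts terms rather than graphs. We can choose one term per permutation in a regular way, but we do not prove the corresponding statement for unordered graphs.

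The proof shows that requiring $\hom<t$ increases the radius of convergence by a factor of at least $1+t^{-1/a}$. We establish this one strongly connected component of the automaton at a time. No irreducibility assumption is then needed, and we never have to identify a limit object as in \cite{Dichotomy}.

The main case is that of a critical branching component. Inside it we find an induced subgraph built along a Galton--Watson tree. At least half of its branchings are joins, or at least half are disjoint unions, and this is the reason for the universal constant. As in \cite{Source}, we are led to an inequation in distribution. The second-order tail computation which produces $\gamma_*$ is the one behind the exponent of \cite{ABBDS}. We make it rigorous here by comparison with sub- and supersolutions, a method used for another recursion in \cite{AC}.

The proof of Theorem~\ref{thm:stair} is independent. The cell sizes in a staircase behave like a critical branching process with immigration, with a penalty for each cell. Few large cells are costly, and so are many small ones. In a double staircase, the two costs balance when there are about $\sqrt n$ innermost cells of size about $\sqrt n$.

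\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:prelim} gathers preliminaries and encodes permutations by terms.
\item Theorems~\ref{thm:terms} and~\ref{thm:floor} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:sep} in Section~\ref{sec:sep}.
\item Section~\ref{sec:stair} proves Theorem~\ref{thm:stair} and can be read on its own.
\end{itemize}
The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Preliminaries: the exponent, contexts and the encoding of permutations}\label{sec:prelim}

\subsection{An integral for the exponent}

For $\gamma\in(0,1)$, set
\begin{equation}\label{eq:I}
I(\gamma)=\iint_{(0,1]^2}\mathbf 1_{u+v>1}\,\frac{\gamma^2\,du\,dv}{(uv)^{1+\gamma}}
=\int_0^1\frac{\gamma\big((1-u)^{-\gamma}-1\big)}{u^{1+\gamma}}\,du
=1-\frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)}.
\end{equation}
The last equality is the analytic continuation of the Beta integral. After a change of variables, $I(\gamma)$ is the integral of $(uv)^{-2}$ over the region $u^{1/\gamma}+v^{1/\gamma}>1$ of the unit square. Hence $I$ is strictly increasing. Since $I(1/2)=1$ and $I(1^-)=\infty$, the number $\gamma_*$ in \eqref{eq:theta} is the unique solution of $I(\gamma_*)=2$.

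\subsection{Contexts and color maps}\label{ssec:contexts}

Fix an automaton. The graph of a subterm of $T$ is an induced subgraph of $G(T)$. A \emph{context} is a term with at least one internal node in which one leaf is replaced by a \emph{hole}; the hole does not count in the size. It is a \emph{$q$-context} if filling the hole with a term of state $q$ gives a term of state $q$.

A context has a \emph{color map} $\mathcal K\to\mathcal K$, sending the color of a vertex at the hole to its color at the root. Whether a vertex of the inserted term is adjacent to a given vertex of the context depends only on its color at the hole.

Suppose that $q$-contexts exist. Their color maps form a finite semigroup $\mathcal M_q$. Take an element whose image is as small as possible, and raise it to an idempotent power. We obtain a $q$-context $E$ whose color map $e$ is idempotent and has an image $\mathcal J$ of minimal size.

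\begin{lemma}\label{lem:rank}
For every $f\in\mathcal M_q\cup\{\mathrm{id}\}$, the map $ef$ restricts to a permutation of $\mathcal J$.
\end{lemma}
\begin{proof}
The set $ef(\mathcal J)$ is contained in $\mathcal J$. It is the image of $efe\in\mathcal M_q$, so it has at least $|\mathcal J|$ elements.
\end{proof}

\subsection{Encoding a class of bounded width}

The splitting argument below is a standard one for width parameters, going back to Robertson and Seymour \cite{RS}. For earlier uses of monadic second-order logic on permutation classes, see \cite{Braunfeld}.

\begin{proposition}\label{prop:encode}
Let $\mathcal C$ be a finitely based class of bounded width. There is a size-preserving bijection $\pi\mapsto T_\pi$ from the nonempty members of $\mathcal C$ to a regular family of terms, such that $G(T_\pi)$ is the inversion graph of $\pi$.
\end{proposition}
\begin{proof}
Let $k$ bound the width and put $\ell=\max(3k,16)$. Call a set $S$ of points of $\pi\in\mathcal C$ \emph{thin} if $\partial S\le\ell$.

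We first check that a thin set $S$ with at least two points splits into two nonempty thin sets. If $\partial S\le12$, we split off one point. Otherwise, weight each point of $S$ by its number of edges leaving $S$, which is at most $4$, and give the other points weight $0$. In a tree witnessing the width of $\pi$, take a lowest node whose leaf set $U$ has weight at least $\partial S/3$. This node is not a leaf, so $U$ has weight less than $2\partial S/3$. Both $S\cap U$ and $S\setminus U$ are then nonempty, and each has boundary at most $k+2\partial S/3\le\ell$.

Among the splittings $(S_1,S_2)$ of $S$ into nonempty thin sets, call \emph{canonical} the one for which the set of positions of $S_1$ is lexicographically first. Start from the set of all points and split canonically until singletons are reached. This gives a plane binary tree.

A thin set consists of at most $\ell$ maximal runs of consecutive positions, and of at most $\ell$ maximal runs of consecutive values. The color of a point in such a set is the pair of indices of its two runs. Leaves thus have color $(1,1)$. We label each internal node by its \emph{scheme}, which records, for positions and for values, the order of the runs of $S_1$ and $S_2$ and which consecutive runs touch. There are finitely many schemes.

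A scheme determines the recoloring maps. It also determines the horizontal and vertical order of a point of $S_1$ and a point of $S_2$ from their colors. It therefore specifies an operation as in Section~\ref{ssec:methods}, and we get a term $T_\pi$ whose graph is the inversion graph of $\pi$. This term determines both orders on the points, so it determines $\pi$.

It remains to prove regularity. We use the theorem of Thatcher, Wright and Doner \cite{TW,Doner}: a set of labeled plane binary trees definable in monadic second-order logic is regular. In any tree labeled by schemes, the color of a leaf at one of its ancestors is definable, by quantifying over colorings of the path between them. (On colors not occurring in a scheme, we extend its maps arbitrarily.) Hence the horizontal and vertical relations between leaves are definable. So are the following conditions:
\begin{itemize}
\item the two relations are linear orders, and the permutation $\pi$ they define avoids the finitely many forbidden patterns;
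\item at each node, the splitting of the leaf set is the canonical one in $\pi$, and the label is its scheme.
\end{itemize}
A tree satisfies these conditions exactly when it equals $T_\pi$ for some $\pi\in\mathcal C$.
\end{proof}

\begin{lemma}\label{lem:coeff}
If moreover $\mathcal C$ is infinite and $\rho$ is the radius of convergence of $\sum|\mathcal C_n|z^n$, then $|\mathcal C_n|\ge\rho^{-n}n^{-C}$ for all large $n$.
\end{lemma}
\begin{proof}
The series is algebraic by Proposition~\ref{prop:encode}. By \cite[Theorem VII.8]{FS}, its coefficients satisfy
\[|\mathcal C_n|=\rho^{-n}n^\beta\Big(\sum_{j=1}^Jc_j\omega_j^n+o(1)\Big)\]
for some real $\beta$, nonzero $c_j$, and distinct $\omega_j$ of modulus $1$. The Vandermonde matrix of the $\omega_j$ is invertible, so among any $J$ consecutive values of $n$, one makes the sum at least $c$ in modulus. Deleting the largest entry shows that $|\mathcal C_{n+1}|\le(n+1)|\mathcal C_n|$, which extends the bound to all large $n$.
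\end{proof}

\section{Proof of the lower bound through an inequation in distribution}\label{sec:lower}

We fix $\mathcal L$ and $a$ as in Theorem~\ref{thm:terms}, and choose $\gamma$ with $\gamma_*<\gamma<\min(1,\frac1{2a})$. For large $t$, put
\[\delta=t^{-1/a},\qquad z_t=\rho(1+\delta).\]
Then $\delta t\le1$ and $\sqrt\delta=o(t^{-\gamma})$. Constants in this section do not depend on $t$. We call a term \emph{poor} if $\hom(G(T))<t$. Subterms of poor terms are poor.

\subsection{The components of the automaton}\label{ssec:components}

Discard the states which do not occur in any term of $\mathcal L$. For each remaining state $q$, let $T_q(z)$ and $R_q(z)$ be the generating functions of all terms and of poor terms of state $q$. Each $T_q$ is nonzero and has radius of convergence at least $\rho$. We call $q$ \emph{heavy} if this radius equals $\rho$, and \emph{light} otherwise. For light $q$,
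\begin{equation}\label{eq:light}
R_q(z_t)\le T_q(z_t)\le T_q(\rho)+C\delta.
\end{equation}
Our goal is the following estimate.

\begin{proposition}\label{prop:main}
Let $q$ be heavy. For all large $t$, we have $R_q(z_t)\le t^C$. If $T_q(\rho)<\infty$, then moreover $R_q(z_t)\le T_q(\rho)-c\sqrt\delta$.
\end{proposition}

Draw an arc from $q$ to $q'$ if a node of state $q$ can have a child of state $q'$. Let $S$ be a strongly connected component of this digraph. Its \emph{inputs} are the states outside $S$ receiving an arc from $S$. The vector $T_S=(T_q)_{q\in S}$ satisfies a system
\[T_S=F(T_S,u),\]
where $u$ lists $z$ and the series of the inputs, and $F$ is polynomial with nonnegative coefficients. Counting terms by height shows that $T_S$ is the limit of the iterates of $F(\cdot,u)$ started at $0$.

An arc from $q$ to $q'$ gives $T_q\ge z^jT_{q'}$ coefficientwise for some $j$. Therefore being heavy, and being finite at $\rho$, are properties of the whole component. If $T_S(\rho)$ is finite, so are the values of the inputs at $\rho$.

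We call $S$ \emph{branching} if a node and both its children can have states in $S$. In that case $T_q\ge z^jT_q^2$ for some $j$, so $T_S(\rho)$ is finite. Otherwise $S$ is \emph{linear}, and its system reads
\begin{equation}\label{eq:linear}
T_S=M(z)T_S+b(z).
\end{equation}
Here $b\ne0$, the entries of $M$ are sums of input series, and $M$ is either irreducible or the $1\times1$ zero matrix.

We write $r(M)$ for the spectral radius, and use three standard consequences of the Perron--Frobenius theorem for a nonnegative matrix $M$.
\begin{itemize}
\item[(P1)] If $M$ is irreducible and $v=Mv+b$, with $v,b$ nonnegative finite vectors and $b\ne0$, then $r(M)<1$.
\item[(P2)] If $M$ is irreducible, deleting a row and the corresponding column strictly decreases $r(M)$.
\item[(P3)] If $r(M)<1$, there is a positive vector $v$ with $Mv<v$ in every coordinate.
\end{itemize}

\subsection{An inequation in distribution}

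Consider a Galton--Watson tree whose vertices carry i.i.d.\ decorations. A decoration determines the number $\bm\xi$ of children of the vertex, and a graph $\bm\Gamma$ on these children. Put $\kappa=\ex\binom{\bm\xi}2$, and define
\[\Psi(x_1,\dots,x_{\bm\xi})=\max\Big(0,\ \max_hx_h,\ \max_{hh'\text{ edge of }\bm\Gamma}(x_h+x_{h'})\Big).\]

\begin{lemma}\label{lem:ineq}
Assume that $\ex\bm\xi=1$, that $0<\kappa<\infty$, and that $\bm\Gamma$ has at least $\kappa/2$ edges in expectation. Let $\bm A$ be a nonnegative function of the decorated tree, with values $\bm A_h$ on the subtrees of the root. If
\[\bm A\ge\Psi(\bm A_1,\dots,\bm A_{\bm\xi})\qquad\text{and}\qquad\eta:=\pr(\bm A\ge1)>0,\]
then $\pr(\bm A>s)\ge cs^{-\gamma}$ for all large $s$.
\end{lemma}
\begin{proof}
Let $\bm Z,\bm Z_1,\bm Z_2,\dots$ be i.i.d.\ nonnegative variables, independent of the tree, with $\pr(\bm Z>s)=\min(\eta,s^{-\gamma})$. For large $s$, Bonferroni's inequality gives
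\[\pr\big(\max_{h\le\bm\xi}\bm Z_h>s\big)\ge s^{-\gamma}-\kappa s^{-2\gamma}.\]
Since $\gamma>\gamma_*$, we can fix $\eps>0$ such that the double integral in \eqref{eq:I}, restricted to $(\eps,1]^2$, has a value $I_\eps>2$.

For each edge $hh'$ of $\bm\Gamma$, consider the event that $\bm Z_h$ and $\bm Z_{h'}$ lie in $(\eps s,s]$, that their sum exceeds $s$, and that all the other $\bm Z_i$ with $i\le\bm\xi$ are at most $\eps s$. These events are pairwise disjoint, and disjoint from $\{\max_h\bm Z_h>s\}$. Given the decoration, each has probability $I_\eps s^{-2\gamma}(1-(\eps s)^{-\gamma})^{\bm\xi-2}$ for large $s$. By dominated convergence there is $s_0$ such that, for $s\ge s_0$,
\begin{equation}\label{eq:sub}
\pr\big(\Psi(\bm Z_1,\dots,\bm Z_{\bm\xi})>s\big)\ge s^{-\gamma}+\kappa\big(\tfrac12I_\eps-1-o(1)\big)s^{-2\gamma}\ge\pr(\bm Z>s).
\end{equation}

Let $\bm A^{(m)}$ equal $\bm A$ if the tree has height less than $m$, and $+\infty$ otherwise. Then $\bm A^{(m+1)}\ge\Psi(\bm A^{(m)}_1,\dots,\bm A^{(m)}_{\bm\xi})$. We claim that
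\[\pr(\bm A^{(m)}>s/s_0)\ge\pr(\bm Z>s)\qquad\text{for all }m\text{ and all }s\ge0.\]
This is clear for $m=0$. For $s<s_0$, it holds because $\bm A^{(m)}\ge\bm A\ge1$ with probability $\eta$. For $s\ge s_0$, it follows by induction from \eqref{eq:sub}, since $\Psi$ is nondecreasing and homogeneous. The tree is almost surely finite, so letting $m\to\infty$ proves the lemma.
\end{proof}

\subsection{Branching components with light inputs}\label{ssec:branching}

In this subsection $S$ is heavy and branching, and all its inputs are light. Fix $q\in S$ and put $\tau=T_q(\rho)$.

Cut a term of state $q$ at all its nodes of state $q$. This decomposes it uniquely into a tree of \emph{pieces}. A piece $B$ has $|B|$ leaves and $\xi(B)\ge0$ holes, each to be filled with a term of state $q$. Hence
\[T_q=\Phi(z,T_q),\qquad\text{where }\Phi(z,y)=\sum_Bz^{|B|}y^{\xi(B)}.\]
Since $S$ is branching, some piece has at least two holes.

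\begin{lemma}\label{lem:critical}
The series $\Phi$ converges in a neighborhood of $(\rho,\tau)$, and $\Phi_y(\rho,\tau)=1$.
\end{lemma}
\begin{proof}
Let $J(z)$ be the Jacobian matrix of $F$ with respect to $T_S$, which is irreducible. Differentiating the system and using (P1) gives $r(J(z))<1$ for $z<\rho$. Thus $r(J(\rho))\le1$.

Now delete the equation for $q$ and treat $T_q$ as a free variable $y$. The series $\Phi$ is a polynomial in $z$, $y$, the inputs, and the least nonnegative solution of this smaller system. At $(\rho,\tau)$, that solution is $T_{S\setminus q}(\rho)$, and its Jacobian has spectral radius less than $1$ by (P2). Add to this solution a small multiple of the vector given by (P3). The system maps the resulting vector to a strictly smaller one. As the inputs are light, this remains true for $(z,y)$ near $(\rho,\tau)$, so the least solution remains finite.

Differentiating $T_q=\Phi(z,T_q)$ shows that $\Phi_y(\rho,\tau)\le1$. If the inequality were strict, the same argument would make $T_q$ converge beyond $\rho$, whereas $q$ is heavy.
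\end{proof}

Let $\bm T$ be the random term of state $q$ with law $\pr(\bm T=T)=\rho^{|T|}/\tau$. It is a Galton--Watson tree of i.i.d.\ pieces, in which $B$ has probability $\rho^{|B|}\tau^{\xi(B)-1}$. By Lemma~\ref{lem:critical}, the number of holes of a piece has mean $1$ and finite variance.

\begin{lemma}\label{lem:tail}
For all large $t$, we have $\pr(\hom(G(\bm T))\ge t)\ge ct^{-\gamma}$.
\end{lemma}
\begin{proof}
We regroup the pieces twice in order to apply Lemma~\ref{lem:ineq}. The second regrouping is the usual reduction of a multitype tree to one type, as in \cite{Miermont}. Let $E$, $e$ and $\mathcal J$ be as in Section~\ref{ssec:contexts}.

\emph{Step 1: blocks.} The context $E$ is a finite tree of pieces with one unfilled hole. Reveal the pieces of $\bm T$ one at a time, at the places where $E$ has pieces, in depth-first order. Stop after the first piece which differs from that of $E$, or when all of $E$ has been seen. Call the revealed part a \emph{block}.

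The holes of the block carry independent copies of $\bm T$, so $\bm T$ is a Galton--Watson tree of blocks. A block consists of a bounded number of pieces. Its number of holes has finite variance, and has mean $1$ by Wald's identity. It equals $E$ with positive probability.

\emph{Step 2: clusters.} Choose a color $j$ occurring in the graph of some term of state $q$, and put $i=e(j)$ and $D=e^{-1}(i)$. For each root $v$ of a block, let $D_v$ be the set of colors at $v$ which become colors of $D$ at the root of $\bm T$. Call $v$ \emph{marked} if its parent block is $E$ and $D_v=D$.

The part of $\bm T$ explored from the root until the first marked nodes is a \emph{cluster}. These marked nodes are its holes, and we let $\bm\xi$ be their number. They carry independent copies of $\bm T$, so $\bm T$ is also a Galton--Watson tree of clusters. We claim that $\ex\bm\xi=1$ and $\ex\bm\xi^2<\infty$.

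The sets $D_v$ are the types of a Galton--Watson process with finitely many types. Since each block has one hole on average, its mean matrix is stochastic. This matrix defines a Markov chain, which we stop upon reaching a marked node.

Any reachable type is of the form $(ef)^{-1}(i)$, where $f$ is the color map of a possibly empty path of blocks. By Lemma~\ref{lem:rank}, there is $m\ge1$ such that $(ef)^m$ is the identity on $\mathcal J$. Continue along a path of blocks with color map $e(fe)^{m-1}$ whose last block is $E$. Since
\[ef\,e(fe)^{m-1}=(ef)^me=e,\]
this path ends at a marked node. So the chain can stop from every reachable type, and it stops almost surely. Hence $\ex\bm\xi=1$, and the unmarked nodes of a cluster form a subcritical process. The total progeny of this process has a finite second moment, which proves the claim.

Since $\bm T$ is finite, $\pr(\bm\xi=0)>0$. Therefore $\kappa=\ex\binom{\bm\xi}2$ is positive and finite.

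\emph{Step 3: an induced subgraph.} Let $H(T)$ be the subgraph of $G(T)$ induced by the vertices whose color at the root is in $D$. It is nonempty with positive probability, because $j\in D$. Let $\bm T_h$ be the term in the hole $h$ of the root cluster. Since $D_h=D$, the vertices of $\bm T_h$ lying in $H(\bm T)$ are exactly those of $H(\bm T_h)$.

All these vertices have color $i$ at the root of the parent block $E$ of $h$, and that block has no other hole. For $h\ne h'$, the graphs $H(\bm T_h)$ and $H(\bm T_{h'})$ are therefore either completely joined or not joined at all, according to a rule depending only on the cluster.

One of the two kinds of pairs occurs at least $\kappa/2$ times in expectation. In the first case, Lemma~\ref{lem:ineq} applies to the clique number of $H(\bm T)$. In the second, it applies to its independence number.
\end{proof}

We now turn this tail estimate into a gain in the radius of convergence.

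\begin{lemma}\label{lem:branching}
For all large $t$, we have $R_q(z_t)\le\tau-c\sqrt\delta$.
\end{lemma}
\begin{proof}
Put $d=\frac\tau2\pr(\hom(G(\bm T))\ge t)$. Then $R_q(\rho)=\tau-2d$, and $\sqrt\delta=o(d)$ by Lemma~\ref{lem:tail}. Let $r_m(z)$ count the poor terms of state $q$ with at most $m$ generations of pieces, and put $\Delta_m=r_m(z_t)-r_m(\rho)$. We show by induction that $\Delta_m\le d$, starting from $\Delta_0=0$.

The holes of the root piece of a poor term are filled with poor terms. Summing the nonnegative quantities $z_t^{|T|}-\rho^{|T|}$ over the larger set of all terms with this property, we get
\[\Delta_{m+1}\le\Phi(z_t,r_m(\rho)+\Delta_m)-\Phi(\rho,r_m(\rho)).\]
The function $y\mapsto\Phi(z_t,y+d)-\Phi(\rho,y)$ is nondecreasing, and $r_m(\rho)\le\tau-2d$. Therefore
\[\Delta_{m+1}\le\Phi(z_t,\tau-d)-\Phi(\rho,\tau-2d)\le C\delta+d\,\Phi_y(\rho,\tau-d)\le C\delta+d(1-cd).\]
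The last step uses $\Phi_y(\rho,\tau)=1$, $d\le\tau/2$ and $\Phi_{yy}(\rho,\tau/2)>0$. As $\delta=o(d^2)$, the right-hand side is at most $d$ for large $t$. Letting $m\to\infty$ gives $R_q(z_t)\le\tau-d$.
\end{proof}

\subsection{Critical linear components}

\begin{lemma}\label{lem:linear}
Let $S$ be linear. Assume that $M$ involves only light states, that $r(M(\rho))=1$, and that all inputs $q'$ satisfy $R_{q'}(z_t)\le t^C$. Then $R_q(z_t)\le t^{C'}$ for all $q\in S$ and all large $t$.
\end{lemma}
\begin{proof}
In a term of state $q$, the nodes with states in $S$ form a path starting at the root. Cutting at the nodes of state $q$ decomposes the term uniquely into a sequence of \emph{prime} $q$-contexts, followed by a term $U$ in which only the root has state $q$.

By (P2), the series $P(z)$ of prime contexts converges beyond $\rho$, and the series of poor terms $U$ is at most a power of $t$ at $z_t$. Since $r(M(\rho))=1$, we have $P(\rho)=1$.

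Let $B$ be the context made of three stacked copies of $E$, and fix a vertex $v$ of the middle copy. Suppose that $B$ occurs $N$ times, disjointly, along the path. We claim that the graph has a homogeneous set of size at least $N/|\mathcal K|$.

Let $v_1,\dots,v_N$ be the copies of $v$, from the innermost occurrence to the outermost one. At the root of its own occurrence, each $v_j$ has the same color $c_0\in\mathcal J$. For $i<j$, let $c_{ij}\in\mathcal J$ be the color of $v_i$ at the hole of the middle copy in occurrence $j$. This color determines whether $v_i$ and $v_j$ are adjacent. Since $e$ fixes $\mathcal J$, it is also the color of $v_i$ at the root of occurrence $j$.

By Lemma~\ref{lem:rank}, the color map from the root of occurrence $j$ to the root of occurrence $N$ is injective on $\mathcal J$. So if $v_i$ and $v_j$ have the same color at the root of occurrence $N$, then $c_{ij}=c_0$. Each color class of the $v_i$ at that node is therefore homogeneous, which proves the claim.

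Say that $B$ consists of $k$ prime contexts. Split the sequence of prime contexts of a poor term into consecutive groups of $k$, with a shorter remainder. By the claim, fewer than $|\mathcal K|t$ groups are equal to $B$. Put $w=z_t^{|B|}$ and $W=P(z_t)^k-w$. Then $w+W=1+O(\delta)$ and $w\ge c$. The series of such sequences, evaluated at $z_t$, is at most
\[\frac C{1-W}\sum_{0\le j<|\mathcal K|t}\Big(\frac w{1-W}\Big)^j\le Ct(1+C\delta)^{|\mathcal K|t}=O(t),\]
because $\delta t\le1$. Multiplying by the series of poor terms $U$ finishes the proof.
\end{proof}

\subsection{Completing the proof of the lower bound}

The remaining components inherit their gain from an input, through the following lemma.

\begin{lemma}\label{lem:perturb}
Let $F(y,u)$ be a polynomial map with nonnegative coefficients, where $y\in\mathbb R^N$. Let $y^*,u^*$ be positive vectors with $F(y^*,u^*)=y^*$. Assume that $\partial_yF(y^*,u^*)$ is irreducible or that $N=1$. Suppose that $0\le u\le u^*+C\delta$, and that $u_j\le u_j^*-c\sqrt\delta$ for some variable $u_j$ occurring in $F$. Then for small $\delta$, the $N$-th iterate of $F(\cdot,u)$ maps $y^*$ to a vector which is at most $y^*-c'\sqrt\delta$ in every coordinate.
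\end{lemma}
\begin{proof}
By monotonicity, we may assume that each coordinate of $u$ equals its upper bound. The derivative of the iterate with respect to $u_j$, at $u^*$, is
\[\sum_{i<N}(\partial_yF)^i\,\partial_{u_j}F,\]
and all its coordinates are positive. The result follows from Taylor's formula, with an error $O(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $S$ be a heavy component. By induction, we may assume the proposition for its heavy inputs. Let $\tilde u$ list $z_t$ and the values $R_{q'}(z_t)$ of the inputs. Since subterms of poor terms are poor, $R_S(z_t)$ is at most the limit of the iterates of $F(\cdot,\tilde u)$ started at $0$.

\emph{Case 1: $T_S(\rho)$ is finite and some input is heavy.} By \eqref{eq:light} and the induction hypothesis, Lemma~\ref{lem:perturb} applies with $y^*=T_S(\rho)$ and $u=\tilde u$. The $N$-th iterate of $F(\cdot,\tilde u)$ thus maps the box $[0,y^*]$ into $[0,y^*-c\sqrt\delta]$. Hence $R_S(z_t)\le y^*-c\sqrt\delta$.

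\emph{Case 2: $T_S(\rho)$ is finite and all inputs are light.} If $S$ were linear, (P1) would give $r(M(\rho))<1$. Then $T_S=\sum_jM^jb$ would converge beyond $\rho$. So $S$ is branching, and Lemma~\ref{lem:branching} applies.

\emph{Case 3: $T_S(\rho)$ is infinite.} Then $S$ is linear. By (P1), $r(M(z))<1$ for $z<\rho$. Each nonzero entry of $M$ lies on a cycle, so the entries remain bounded as $z$ increases to $\rho$, and $r(M(\rho))\le1$. Let $\tilde M$ and $\tilde b$ be the values of $M$ and $b$ at $\tilde u$. We have
\[R_S(z_t)\le\sum_j\tilde M^j\tilde b,\qquad\tilde b\le t^C,\qquad\tilde M\le M(\rho)+C\delta.\]
There are three possibilities.
\begin{itemize}
\item If $r(M(\rho))<1$, then $\sum_j\tilde M^j$ is bounded.
\item If $r(M(\rho))=1$ and $M$ involves a heavy state, apply Lemma~\ref{lem:perturb} to the map $y\mapsto My$, with $y^*$ a Perron vector of $M(\rho)$. This gives $\tilde M^Ny^*\le(1-c\sqrt\delta)y^*$, so $\sum_j\tilde M^j=O(\delta^{-1/2})$.
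\item If $r(M(\rho))=1$ and $M$ involves only light states, apply Lemma~\ref{lem:linear}.
\end{itemize}
In each case $R_S(z_t)$ is at most a power of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terms}]
By \eqref{eq:light} and Proposition~\ref{prop:main}, the series of poor terms of $\mathcal L$ is at most $t^C$ at $z_t$. Its $n$-th coefficient is therefore at most $t^C\rho^{-n}(1+\delta)^{-n}\le t^C\rho^{-n}e^{-n\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
We may assume $\eps<\theta_*$. Apply Theorem~\ref{thm:terms} to the family given by Proposition~\ref{prop:encode}, with $a=\theta_*-\eps/2$ and $t=n^{\theta_*-\eps}$. Then $nt^{-1/a}$ is a positive power of $n$. Dividing by $|\mathcal C_n|$ and using Lemma~\ref{lem:coeff} gives the result.
\end{proof}

\section{Optimality of the exponent: separable permutations}\label{sec:sep}

Separable permutations form a finitely based class of width at most $4$. The lower bound in Theorem~\ref{thm:sep} is thus given by Theorem~\ref{thm:floor}. By symmetry, it remains to bound $\LIS$ from above. In this section $\gamma$ is any number in $(1/2,\gamma_*)$.

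\subsection{Combinatorial preliminaries}

Separable permutations of size $n\ge2$ are in bijection with plane trees having $n$ leaves and no vertex of outdegree $1$, whose internal vertices carry signs $\oplus$ and $\ominus$ alternating along branches (see \cite[Section 5]{Source}). Two leaves form an inversion exactly when their youngest common ancestor carries $\ominus$.

Let $\bm T$ be the Galton--Watson tree with offspring law
\[\mu(0)=2-\sqrt2,\qquad\mu(1)=0,\qquad\mu(k)=(1-1/\sqrt2)^{k-1}\quad(k\ge2).\]
This law has mean $1$ and gives equal weight to all the above trees with $n$ leaves. The asymptotics of Schr\"oder numbers give $\pr(|\bm T|=n)\sim cn^{-3/2}$, where $|\bm T|$ is the number of leaves. Fix either sign for the root, and let $\bm A$ be the length of the longest increasing subsequence of the corresponding permutation.

Truncate $\bm T$ at generation $2$. The truncated tree has $\bm d$ leaves, of which $\bm\xi$ are grandchildren of the root; we call these the \emph{holes}. The holes carry independent copies of the signed tree $\bm T$. We have $\ex\bm\xi=1$, and $\bm d$ has moments of all orders. Put $\kappa=\ex\binom{\bm\xi}2$.

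The expected number of pairs of holes with the same parent is $\sum_k\binom k2\mu(k)$. The expected number of pairs with different parents is the same. So the expected number of pairs of holes not forming an inversion is $\kappa/2$.

Give weight $x_h$ to the hole $h$ and weight $1$ to the other leaves of the truncated tree. Let $\Psi(x_1,\dots,x_{\bm\xi})$ be the largest weight of a set of these leaves containing no inversion. Then $\bm A=\Psi(\bm A_1,\dots,\bm A_{\bm\xi})$. The function $\Psi$ is nondecreasing, and $\Psi(\lambda x)\le\lambda\Psi(x)$ for $\lambda\ge1$.

\subsection{Proof of Theorem~\ref{thm:sep}: the tail estimate}

\begin{lemma}\label{lem:upper}
We have $\pr(\bm A>s)\le Cs^{-\gamma}$ for all $s>0$.
\end{lemma}
\begin{proof}
Let $\bm Z,\bm Z_1,\bm Z_2,\dots$ be i.i.d.\ with $\pr(\bm Z>s)=s^{-\gamma}$ for $s\ge1$. Write $\bm\Psi=\Psi(\bm Z_1,\dots,\bm Z_{\bm\xi})$. Bonferroni's inequality gives
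\[\pr\big(\max_{h\le\bm\xi}\bm Z_h>s\big)\le s^{-\gamma}-\kappa s^{-2\gamma}+O(s^{-3\gamma}).\]
Consider now the event that all the $\bm Z_h$ are at most $s$ while $\bm\Psi>s$. The contribution of $\bm\xi\le1$ to its probability is at most $\pr(\bm d>s/2)+O(s^{-1-\gamma})=o(s^{-2\gamma})$.

If $\bm\xi\ge2$, we condition on the truncated tree and sum over the pair of holes carrying the two largest values, say $su$ and $sv$. Each pair contributes
\[s^{-2\gamma}\iint_{(0,1]^2}\phi_s(u,v)\,\frac{\gamma^2\,du\,dv}{(uv)^{1+\gamma}}.\]
Here $\phi_s(u,v)$ vanishes if $\min(u,v)<1/s$. Otherwise it is the probability that the other values are at most $s\min(u,v)$ and that $\bm\Psi>s$.

As $s\to\infty$, the function $\phi_s$ converges almost everywhere to $0$ if the pair is an inversion, and to $\mathbf 1_{u+v>1}$ if it is not. It vanishes unless $\max(u,v)+\bm d\min(u,v)>1$, and the integral over that region is at most $C\bm d^3$. By dominated convergence,
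\[\pr(\bm\Psi>s)\le s^{-\gamma}+\kappa\big(\tfrac12I(\gamma)-1+o(1)\big)s^{-2\gamma}.\]
Since $I(\gamma)<2$, there is $s_0\ge1$ such that $\pr(\bm\Psi>s)\le s^{-\gamma}$ for $s\ge s_0$.

Choose $\lambda\ge1$ with $\pr(\bm A>\lambda)\le s_0^{-\gamma}$. Let $\bm A^{(m)}$ equal $\bm A$ if $\bm T$ has height less than $2m$, and $0$ otherwise. Then $\bm A^{(m+1)}\le\Psi(\bm A^{(m)}_1,\dots,\bm A^{(m)}_{\bm\xi})$. We claim that $\pr(\bm A^{(m)}>\lambda s)\le s^{-\gamma}$ for all $m$ and all $s\ge1$. For $s\le s_0$, this follows from the choice of $\lambda$. For $s\ge s_0$, it follows by induction on $m$. Letting $m\to\infty$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}: conditioning on the size}

For $0\le z\le1-1/n$, put $M_j=\ex[\bm A^jz^{|\bm T|}]$ and $N_j=1+M_j$. These are finite and continuous in $z$, since $\bm A\le|\bm T|$. We have $1-M_0\ge c\,\pr(|\bm T|\ge n)\ge c/\sqrt n$, and hence
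\[\ex\big[\bm\xi M_0^{\bm\xi-1}\big]\le1-c(1-M_0)\le1-c'/\sqrt n.\]
Now $\bm A$ is at most the sum of the $\bm d$ weights of the leaves of the truncated tree. Expand the $j$-th power of this sum. The terms $\bm A_h^j$ contribute at most $\ex[\bm\xi M_0^{\bm\xi-1}]M_j$ to $M_j$. Moving them to the left-hand side and using independence for the other terms, we obtain, for $j\ge2$,
\begin{equation}\label{eq:moments}
N_j\le C_j\sqrt n\ \max\big\{N_{j_1}\cdots N_{j_r}:\ r\ge2,\ j_i\ge1,\ j_1+\dots+j_r=j\big\}.
\end{equation}

Fix $\eps>0$ and put $t=n^{1/(2\gamma)+\eps}$, so that $\sqrt n\,t^{-\gamma}\to0$. By Lemma~\ref{lem:upper} and \eqref{eq:moments},
\[N_1\le1+\ex[\bm A\mathbf 1_{\bm A\le t}]+M_2/t\le C_1t^{1-\gamma}+C_2\sqrt n\,N_1^2/t.\]
For large $n$, this inequality excludes the value $N_1=2C_1t^{1-\gamma}$. Since $N_1=1$ at $z=0$, continuity gives $N_1\le2C_1t^{1-\gamma}\le t/\sqrt n$ on the whole interval. Induction in \eqref{eq:moments} then yields $N_j\le C_j't^j/\sqrt n$ for every $j$. Taking $z=1-1/n$, Markov's inequality gives
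\[\pr\big(\bm A>tn^\eps,\ |\bm T|=n\big)\le C_j''\,n^{-j\eps}.\]
For $j>2/\eps$, this is negligible compared with $\pr(|\bm T|=n)$. Letting $\gamma\uparrow\gamma_*$ and $\eps\downarrow0$ completes the proof of Theorem~\ref{thm:sep}.\qed

\section{Short monotone subsequences in random staircases}\label{sec:stair}

\subsection{Combinatorial preliminaries}

We record some consequences of Definition~\ref{def:stair}, for an arbitrary class $\mathcal E$.
\begin{itemize}
\item Each cell is the set of points lying in some rectangle, and the sizes of the cells determine these rectangles.
\item The number of permutations having a gridding over $\mathcal E$ with cell sizes $a_1,\dots,a_m$ is
\begin{equation}\label{eq:count}
\prod_{i=1}^m|\mathcal E_{a_i}|\ \prod_{i=1}^{m-1}\binom{a_i+a_{i+1}}{a_i}.
\end{equation}
\item A decreasing subsequence meets at most two cells.
\item We can delete two consecutive empty cells, or a final empty cell, and still have a gridding. A gridding is \emph{reduced} if neither deletion is possible.
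\end{itemize}
We give each permutation $\pi$ the \emph{weight} $2^{\LIS(\pi)/10}$. It is at least $1$, and at most the product of the weights of the cells in any gridding.

\subsection{Proof of Theorem~\ref{thm:stair}: enumeration}

\begin{lemma}\label{lem:U}
Assume that $\mathcal E_a$ has total weight at most $wg^a$ for all $a\ge1$, where $w\le1/6$. Then for all $n\ge1$ and $A>0$:
\begin{enumerate}
\item $\St(\mathcal E)_n$ has total weight at most $\frac{6w}{1-3w}(4g)^n$;
\item at most $3(4g)^ne^{-A^2/(11n)}$ of its members have a gridding over $\mathcal E$ with a cell of size at least $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to count reduced griddings. Let $a_1,\dots,a_m$ be the sizes of the nonempty cells, and put $a_0=0$. The first cell of the gridding may or may not be empty. Two successive nonempty cells either interleave or are separated by one empty cell, which gives
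\[\binom{a_i+a_{i+1}}{a_i}+1\le\frac32\binom{a_i+a_{i+1}}{a_i}\]
choices. Define $P(a,b)=\binom{a+b}a2^{-a-b-1}$. The total weight corresponding to $(a_1,\dots,a_m)$ is at most
\[2(4g)^n(3w)^m\prod_{i=1}^mP(a_{i-1},a_i).\]
The kernel $P$ is stochastic, so summing over the sizes and over $m\ge1$ proves the first item.

For the second, let $(\bm X_i)$ be the Markov chain with kernel $P$ started at $0$. For $0\le\lambda\le1/8$,
\[\ex[e^{\lambda\bm X_{i+1}}\mid\bm X_i=a]=(2-e^\lambda)^{-a-1}\le e^{(a+1)(\lambda+2\lambda^2)}.\]
Thus $\exp\big(\lambda\bm X_i-2\lambda^2\sum_{j<i}\bm X_j-i(\lambda+2\lambda^2)\big)$ is a supermartingale. We may assume $A\le n$, and we take $\lambda=A/(8n)$. By the maximal inequality,
\[\pr\Big(\sum_{i\le m}\bm X_i=n,\ \max_{i\le m}\bm X_i\ge A\Big)\le e^{-\lambda A+2\lambda^2n+m(\lambda+2\lambda^2)}\le(1.17)^me^{-A^2/(11n)}.\]
Since $2\sum_{m\ge1}(1.17/2)^m\le3$, the second item follows.
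\end{proof}

\begin{lemma}\label{lem:L}
Let $\beta\in[0,1)$ and $\beta'=\frac{1+\beta}{3-\beta}$. If $|\mathcal E_a|\ge g^ae^{-Ca^\beta\log(a+1)}$ for all $a\ge1$, then
\[|\St(\mathcal E)_n|\ge(4g)^ne^{-C'n^{\beta'}\log(n+1)}\qquad\text{for all }n\ge1.\]
\end{lemma}
\begin{proof}
Put $m=\lceil n^{(1-\beta)/(3-\beta)}\rceil$. Choose $h>0$ so that the numbers $h^2\min(i,m+1-i)^2$, for $1\le i\le m$, sum to $n$. Then $h^2\le Cn/m^3$. Round each of these numbers up or down to get integers $a_i$ with sum $n$, and put $a_0=a_{m+1}=0$. We have $|\sqrt{a_i}-\sqrt{a_{i+1}}|\le h+2$ for $0\le i\le m$.

The entropy bound for binomial coefficients gives, for $a+b\ge1$,
\[\binom{a+b}a\ge\frac{2^{a+b}}{a+b+1}\exp\Big(-\frac{(a-b)^2}{a+b}\Big)\ge\frac{2^{a+b}}{a+b+1}e^{-2(\sqrt a-\sqrt b)^2}.\]
By concavity, the sum of $a_i^\beta$ over the nonempty cells is at most $m^{1-\beta}n^\beta$. The logarithm of \eqref{eq:count} is therefore at least
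\[n\log(4g)-C\big(n/m^2+(m+m^{1-\beta}n^\beta)\log(n+1)\big).\]
With our choice of $m$, each of $n/m^2$, $m$ and $m^{1-\beta}n^\beta$ is $O(n^{\beta'})$.
\end{proof}

We apply these lemmas to the class $\mathcal D$ of Theorem~\ref{thm:stair}. Color each point of $\pi\in\mathcal D_a$ by the length of the longest increasing subsequence ending there. The color classes are decreasing, so $\pi$ is determined by its colors read by position and by value. Both words start with $1$. Hence $|\mathcal D_a|\le100^{a-1}$, and $\mathcal D_a$ has total weight at most $0.02\cdot100^a$. On the other hand, $|\mathcal D_a|\sim c\,100^aa^{-99/2}$ by Regev's theorem \cite{Regev}.

Put $\mathcal E=\St(\mathcal D)$. Lemma~\ref{lem:U}, and Lemma~\ref{lem:L} with $\beta=0$, show that
\begin{equation}\label{eq:level1}
\mathcal E_a\text{ has total weight at most }0.13\cdot400^a,\qquad|\mathcal E_a|\ge400^ae^{-Ca^{1/3}\log(a+1)}.
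\end{equation}
Since $0.13\le1/6$, we can apply both lemmas again, now with $\beta=1/3$. We obtain that
\begin{equation}\label{eq:level2}
\mathcal S_n\text{ has total weight at most }2\cdot1600^n,\qquad|\mathcal S_n|\ge1600^ne^{-C\sqrt n\log(n+1)}.
\end{equation}
In particular $\mathcal S$ is proper.

\subsection{Proof of Theorem~\ref{thm:stair}: the two estimates}

By \eqref{eq:level2} and Markov's inequality,
\[\pr(\LIS(\bm\sigma_n)\ge x)\le2^{1-x/10}e^{C\sqrt n\log(n+1)}.\]
This gives the bound on $\LIS$.

For $\LDS$, put $A=n^{3/4}\log n$ and $B=\sqrt n(\log n)^{3/2}$. By Lemma~\ref{lem:U} and \eqref{eq:level2}, the probability that $\bm\sigma_n$ has a gridding over $\mathcal E$ with a cell of size at least $A$ is at most
\begin{equation}\label{eq:bigcell}
3\exp\big(-\tfrac1{11}\sqrt n(\log n)^2+C\sqrt n\log(n+1)\big)=o(1).
\end{equation}

Next, let $\bm\pi$ be uniform in $\mathcal E_a$, where $1\le a\le A$. If $\LDS(\bm\pi)\ge2B$, then every gridding of $\bm\pi$ has a cell of size at least $B$. By Lemma~\ref{lem:U} and \eqref{eq:level1}, for large $n$,
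\begin{equation}\label{eq:inner}
\pr(\LDS(\bm\pi)\ge2B)\le3\exp\Big(-\frac{B^2}{11a}+Ca^{1/3}\log(a+1)\Big)\le e^{-n^{1/4}}.
\end{equation}
Indeed $B^2/a\ge n^{1/4}(\log n)^2$, whereas $a^{1/3}\log(a+1)\le n^{1/4}(\log n)^{4/3}$.

Fix a rectangle $Q\subseteq\{1,\dots,n\}^2$. Consider the event that the points of $\bm\sigma_n$ in $Q$ form a cell of some gridding over $\mathcal E$. This event is preserved when we rearrange those points within the rows and columns they occupy, provided that their pattern stays in $\mathcal E$. Conditionally on this event and on the number $a$ of points in $Q$, their pattern is thus uniform in $\mathcal E_a$.

There are at most $n^4$ rectangles. By \eqref{eq:bigcell}, \eqref{eq:inner} and a union bound, with probability tending to $1$, every cell of every gridding of $\bm\sigma_n$ over $\mathcal E$ has $\LDS$ less than $2B$. A decreasing subsequence meets at most two cells, so $\LDS(\bm\sigma_n)\le4B$.

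The matching lower bounds $n^{1/2-o(1)}$ follow from $\LIS\cdot\LDS\ge n$. This proves Theorem~\ref{thm:stair}.\qed

\end{document}
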